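\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\nabla\times}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Ground states of a curl-curl problem in photonic crystals]
{Ground States of a Nonlinear Curl-Curl Problem in Photonic Crystals}
\author{Claude}
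\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\rot\rot U+V(x)U=\Gamma(x)|U|^{p-1}U$ in $\R^3$ with $\Gamma\ge0$ when zero is not in the spectrum of the linear part. For cylindrically symmetric media and $1<p<5$, Bartsch, Dohnal, Plum and Reichel found ground states among azimuthal fields. We obtain exponentially decaying ground states in the whole energy space, without rotational symmetry of the medium or the solution, for periodic bounded measurable coefficients with $\esssup V<0$. In both settings we reach the critical exponent $p=5$ if $\Gamma$ is flat at a maximum point and $V$ is negative there. The flatness cannot be omitted, and for $p>5$ the ground state level is zero. We also construct negative potentials with the required spectral gap. In the cylindrical case this answers a question of those authors. In the periodic case it gives fully localized time-harmonic fields in a non-magnetic Kerr dielectric.
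\end{abstract}
\maketitle

\section{Introduction}

Let $V,\Gamma\in L^\infty(\R^3)$, $\Gamma\ge0$ and $p>1$. This paper is about real solutions of
\begin{equation}\label{eq}
\rot\rot U+V(x)U=\Gamma(x)|U|^{p-1}U\quad\mbox{in }\R^3
\end{equation}
that have least energy
$$
J[U]=\int_{\R^3}\frac12\big(|\rot U|^2+V(x)|U|^2\big)-\frac{\Gamma(x)}{p+1}|U|^{p+1}\,dx .
$$
We write $\cL=(\rot\rot)+V(x)$ for the linear part. Dielectric materials correspond to $V<0$.

\subsection{Variational aspects and earlier work}

Bartsch, Dohnal, Plum and Reichel \cite{BDPR} treated cylindrically symmetric coefficients that are periodic in $x_3$. Following \cite{ABDF}, they restricted $J$ to the azimuthal fields
\begin{equation}\label{azi}
U(x)=u(r,x_3)\,e_\theta,\qquad e_\theta=r^{-1}(-x_2,x_1,0)^T,\quad r^2=x_1^2+x_2^2 .
\end{equation}
Their main result \cite[Theorem 3]{BDPR} gives a ground state in this class if $1<p<5$, $\essinf\Gamma>0$ and $0\notin\sigma(\cL)$. They left open how to find critical points without the restriction \eqref{azi}, and whether a negative $V(r,x_3)$ can satisfy $0\notin\sigma(\cL)$.

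Within the class \eqref{azi}, Hirsch and Reichel \cite{HR} dealt with further potentials for which $\cL$ is positive, Zeng \cite{Ze} with a critical power accompanied by a subcritical one, and Gaczkowski, Mederski and Schino \cite{GMS} with multiplicity for $V=0$. Without symmetry, bounded domains were studied by Bartsch and Mederski \cite{BM1,BM2}. On $\R^3$, Mederski \cite{Me} treated small integrable potentials and Mederski, Schino and Szulkin \cite{MSS} the case $V=0$, for nonlinearities that are supercritical at the origin. Mederski and Szulkin \cite{MS} solved the case $V=0$, $\Gamma=1$, $p=5$, and Mandel \cite{Ma} developed dual methods on bounded domains and on $\R^3$. Pankov \cite{Pa} obtained gap solitons in one- and two-dimensional crystals, where the equation is scalar. We know of no earlier ground state result for \eqref{eq} in a three-dimensional crystal. There one meets three obstacles.
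\begin{itemize}
\item For discontinuous $V$ the positive spectral subspace need not lie in $L^{p+1}$. We tilt it by small gradients (Lemma~\ref{tilt}).
\item The gradient part of a bounded sequence has no compactness. For $p=5$ the optimal gradient correction in the Sobolev inequality for the curl is, in addition, not controlled in $L^2$ (Lemmas~\ref{compact} and~\ref{gauge}).
\item The optimizers of that inequality are not known explicitly. Their decay is asked for in \cite[Problem 2]{MS} and is reported as open in \cite{LWWY}. We prove an integral decay bound (Lemma~\ref{bubble}).
\end{itemize}

\subsection{Main results}

We treat two geometries together. Each comes with a space $\cH$ and a group $Z$ of translations.
\begin{itemize}
\item[(P)] $V,\Gamma$ are $\Z^3$-periodic and $\esssup V<0$. Here $\cH=L^2(\R^3;\R^3)$ and $Z=\Z^3$.
\item[(C)] $V=V(r,x_3)$ and $\Gamma=\Gamma(r,x_3)$ are $1$-periodic in $x_3$. Here $\cH$ consists of the $L^2$-fields \eqref{azi} and $Z=\Z e_3$.
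\end{itemize}
Put $H=\cH\cap H(\curl;\R^3)$ and $X=\{U\in H:\int\Gamma|U|^{p+1}dx<\infty\}$, and regard $\cL$ as a selfadjoint operator in $\cH$. In case (P), $X$ is the entire energy space. Our hypothesis is
\begin{itemize}
\item[(H)] $V,\Gamma\in L^\infty(\R^3)$ satisfy (P) or (C), $\Gamma\ge0$, $\essinf_B\Gamma>0$ for some ball $B$, and $0\notin\sigma(\cL)$.
\end{itemize}
All nontrivial critical points of $J$ on $X$ lie on the Nehari--Pankov manifold $N$, defined in Section~\ref{S:var}. Let $c=\inf_NJ$. A \emph{ground state} is a nontrivial critical point with energy $c$. It thus has least energy among all nontrivial critical points in $X$.

\begin{theorem}[Subcritical case]\label{T:sub}
Assume {\rm(H)} and $1<p<5$. Then $c>0$ and \eqref{eq} has a ground state $U\in X$. It is not a gradient, and for some $\alpha>0$
\begin{equation}\label{exp}
\int_{\R^3}e^{\alpha|x|}\big(|U|^2+|\rot U|^2\big)\,dx<\infty .
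\end{equation}
\end{theorem}

In case (C) this contains \cite[Theorem 3]{BDPR}. The main novelty is case (P). Some sign condition on $V$ is needed there. Indeed, if $\essinf\Gamma>0$ and $V,\Gamma$ are positive constants near $0$, then the gradients $(V/\Gamma)^{1/(p-1)}1_{\{|x|<\rho\}}\,x/|x|$ solve \eqref{eq} for small $\rho$, cf.\ \cite[Theorem 1]{BDPR}. Their energy tends to $0$ with $\rho$, so no nontrivial solution has least energy.

\begin{theorem}[Critical and supercritical case]\label{T:crit}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] Let $p=5$ and suppose that for some point $x_0$
\begin{equation}\label{flat}
\Gamma(x)\ge\|\Gamma\|_\infty-o(|x-x_0|^2)\quad\mbox{as }x\to x_0 .
\end{equation}
In case {\rm(C)} suppose also that $x_0$ is on the axis and that $\esssup V<0$ on a neighbourhood of $x_0$. Then the conclusion of Theorem~\ref{T:sub} holds.
\item[(ii)] Let $p=5$. For every $V$ as in {\rm(H)} there is a continuous $\Gamma$ satisfying {\rm(H)}, with $\inf\Gamma>0$ and $\Gamma(0)=\max\Gamma$, for which $c$ is not attained on $N$.
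\item[(iii)] If $p>5$ and $\essinf\Gamma>0$, then $c=0$ and $c$ is not attained on $N$.
\end{itemize}
\end{theorem}

For instance, in case (P) with constant $\Gamma>0$ a ground state exists if and only if $p\le5$. Parts (ii) and (iii) do not exclude solutions above the level $c$, and we claim nothing when $0\in\sigma(\cL)$.

\begin{theorem}[Negative potentials with a gap]\label{T:gap}
Let $\Lambda>1$. In each of the geometries {\rm(P)} and {\rm(C)} there is a potential $V_0$, taking only two values, both negative, such that $0\notin\sigma(\cL)$ whenever $V=\lambda V_0$ and $1\le\lambda\le\Lambda$.
\end{theorem}

Case (C) solves the open problem at the end of \cite[Section 4]{BDPR}. In case (P) the medium is a cubic scaffold of thin rods, a structure for which a gap was found numerically in \cite{SH}. Rigorous results on gaps include \cite{FK} for two-dimensional crystals and \cite{Fi} for suitably chosen permittivity and permeability in three dimensions; see also \cite{LVJA} for high-contrast inclusions. We are not aware of an earlier proof for the scaffold.

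\subsection{Physical context}

Consider a field $U(x)e^{-i\omega t}+\mbox{c.c.}$ with real $U$ in a non-magnetic Kerr medium. If the third harmonic is neglected, Maxwell's equations reduce to \eqref{eq} with $p=3$, $V=-\omega^2n^2/c_0^2$ and $\Gamma=3\omega^2\chi^{(3)}/c_0^2$; see \cite[Section 1.3]{BDPR}. Here $n$ is the refractive index, $\chi^{(3)}$ the cubic susceptibility and $c_0$ the speed of light. Thus (P) describes a photonic crystal, and $0\notin\sigma(\cL)$ says that $\omega$ is in a complete band gap. Theorem~\ref{T:sub} provides a standing light bullet at every such frequency, even if only one constituent of the crystal is nonlinear. Theorem~\ref{T:gap}, with $n^2=V_0/\max V_0$, provides crystals to which this applies. The index contrast needed in our proof is far above that of optical materials.

\subsection{Structure of the paper}

Section~\ref{S:var} sets up the variational framework. Theorems~\ref{T:gap}, \ref{T:sub} and~\ref{T:crit} are proved in Sections~\ref{S:spec}, \ref{S:sub} and~\ref{S:crit}, respectively. The Appendix contains two independent lemmas on the Sobolev inequality for the curl.

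\section{Variational formulation of \eqref{eq}}\label{S:var}

Integrals without a domain are over $\R^3$, and $\|\cdot\|_s$ is the $L^s$-norm. Put $q=p+1$, $q'=q/(q-1)$ and
$$
\|U\|_\Gamma^q=\int\Gamma|U|^q,\qquad b(U,\Phi)=\int(\rot U)\cdot(\rot\Phi)+VU\cdot\Phi,\qquad b(U)=b(U,U).
$$
Then $J=\frac12b-\frac1q\|\cdot\|_\Gamma^q$ is $C^1$ on the reflexive space $X$. Let $\cG$ be the space of curl-free fields in $\cH$. We write $U=U_s+U_g$ for the $L^2$-orthogonal Helmholtz decomposition, with $\nabla\cdot U_s=0$ and $U_g\in\cG$. For $U\in H$ we have $U_s\in H^1$ and $\|\nabla U_s\|_2=\|\rot U\|_2$. In case (P), $U_g=\nabla\psi$ with $\psi\in\dot H^1(\R^3)\subset L^6(\R^3)$. In case (C) all fields in $\cH$ are divergence free, so $\cG=\{0\}$ and $H\subset H^1$, and critical points on $X$ solve \eqref{eq} by symmetric criticality \cite[Section 2]{BDPR}.

For the rest of this section assume (H). Set $\eps=-V$ in case (P) and $\eps=1$ in case (C). The operator $A=\eps^{-1}\cL$ is selfadjoint for $(U,\Phi)_\eps=\int\eps\,U\cdot\Phi$. Its form is $b$, it commutes with $Z$, and $0\notin\sigma(A)$. Its positive and negative spectral projections give $H=H^+\oplus H^-$, $U=U^++U^-$, and
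$$
\|U\|^2:=b(U^+)-b(U^-)
$$
defines a norm equivalent to that of $H(\curl;\R^3)$. Since $A=-1$ on $\cG$, we have $\cG\subset H^-$ and $\nabla\cdot(\eps u)=0$ for $u\in H^+$. With $X^-=X\cap H^-$ the Nehari--Pankov manifold \cite{Pa,SW} is
$$
N=\{U\in X\setminus H^-:\ J'[U]\Phi=0\mbox{ for all }\Phi\in\R U+X^-\}.
$$
A critical point $U$ satisfies $b(U)=\|U\|_\Gamma^q\ge0$, so it lies in $N$ unless it is zero. On $N$ we have $b(U)=\|U\|^q_\Gamma$ and $J[U]=(\frac12-\frac1q)\|U\|_\Gamma^q$.

Part (a) of the next lemma is the well-known local compactness property, cf.\ \cite{We}.

\begin{lemma}\label{tilt}
{\rm(a)} In case {\rm(P)}, bounded subsets of $\cK=\{U\in H:\nabla\cdot(\eps U)\in L^2\}$, with the graph norm, are precompact in $L^2_{loc}$.

{\rm(b)} For every $\eta>0$ there is a bounded linear map $T_\eta:\cH\to\cH$, commuting with $Z$, such that for $u\in H^+$
$$
T_\eta u-u\in\cG,\qquad\|T_\eta u-u\|\le\eta\|u\|,\qquad\|T_\eta u\|_{H^1}\le C_\eta\|u\| .
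$$
If also $u\in D(\cL)$, then $\|T_\eta u\|_{H^2}\le C_\eta\|\cL u\|_2$.
\end{lemma}

\begin{proof}
(a) Let $U_n=v_n+\nabla\psi_n\wto0$ in $\cK$, where $v_n=(U_n)_s$. By Rellich's theorem $v_n,\psi_n\to0$ in $L^2_{loc}$. Hence for $\chi\in C_c^\infty$
$$
\int\chi\eps|U_n|^2=\int\eps U_n\cdot(\chi v_n-\psi_n\nabla\chi)-\int\chi\psi_n\nabla\cdot(\eps U_n)\to0 .
$$

(b) In case (C) take the identity. In case (P) let $\varrho_\tau$ be a standard mollifier and fix $\chi\in C_c^\infty$ equal to $1$ on $[-1,2]^3$. By (a), $\varrho_\tau*f\to f$ in $L^2$ as $\tau\to0$, uniformly for $f$ in the unit ball of $\cK$ with support in that of $\chi$. Apply this to $f=\chi u(\cdot+z)$. Its norm in $\cK$ is controlled by the $H(\curl)$-norm of $u(\cdot+z)$ on the support of $\chi$, because $\nabla\cdot(\eps u)=0$. Summing the squares over $z\in\Z^3$ gives $\|\varrho_\tau*u-u\|_2\le o(1)\|u\|$, uniformly on $H^+$. Put $T_\eta u=u_s+\varrho_\tau*u_g$ with $\tau$ small. Then $T_\eta u-u=(\varrho_\tau*u-u)_g$, and on $\cG$ the norms $\|\cdot\|$ and $\|\cdot\|_2$ are equivalent. The $H^2$-bound follows in both cases from $-\Delta u_s=\cL u-Vu$.
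\end{proof}

Fix $T=T_{1/2}$, and for $Y\in H$ put $\widehat Y=2TY^+-Y$. Then $b(Tu)\ge\frac34\|u\|^2$ for $u\in H^+$, and $b(Y,TY^+)\ge\|Y^+\|^2-\frac12\|Y^+\|\|Y^-\|$. Consequently
\begin{equation}\label{hat}
b(Y,\widehat Y)\ge\tfrac12\|Y\|^2,\qquad Y\cdot\widehat Y\le\min\{|TY^+|^2,\,2|Y||TY^+|\}\quad\mbox{a.e.}
\end{equation}
If $p\le5$, then $\|Tu\|_\Gamma\le C\|u\|$ on $H^+$, and $\widehat Y\in Y+X^-$ for $Y\in X$.

\begin{lemma}\label{lower}
If $p\le5$, then $\|U\|_\Gamma$ is bounded away from zero on $N$. Hence $c>0$.
\end{lemma}

\begin{proof}
For $U\in N$ we have $J'[U]\widehat U=0$. By \eqref{hat},
$\frac12\|U\|^2\le\int\Gamma|U|^{q-2}|TU^+|^2\le C\|U\|_\Gamma^{q-2}\|U\|^2$.
\end{proof}

Our upper bounds for $c$ rest on Young's inequality, as in the dual method \cite{Ma}.

\begin{lemma}\label{dual}
Let $W\in H$ with $b(W)>0$. Let $P$ be a field that vanishes where $\Gamma$ does, with $d:=\int\Gamma^{1-q'}|P|^{q'}<\infty$. Suppose that $b(W,Y)=\int P\cdot Y$ for all $Y\in X\cap(\R W+H^-)$. Then
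\begin{equation}\label{young}
J[Y]\le\frac{t^{q'}}{q'}\,d-\frac{t^2}2\,b(W)\qquad\mbox{for }t\ge0,\ Y\in X\cap(tW+H^-).
\end{equation}
If $b(W_1)>0$ for some $W_1\in X\cap(W+H^-)$, which is always so for $p\le5$, then $N\ne\emptyset$ and
\begin{equation}\label{upper}
c\le\Big(\frac12-\frac1q\Big)\,d^{\frac{2p}{p-1}}\;b(W)^{-\frac{p+1}{p-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality gives $\frac1q\|Y\|_\Gamma^q\ge t\,b(W,Y)-\frac{t^{q'}}{q'}d$. So $J[Y]\le\frac12b(Y-tW)-\frac{t^2}2b(W)+\frac{t^{q'}}{q'}d$, and $b(Y-tW)\le0$. This is \eqref{young}.

If $p\le5$ we can take $W_1=TW^+$. On the weakly closed cone $X\cap([0,\infty)W+H^-)$ the functional $J$ is weakly upper semicontinuous, and it is positive at small positive multiples of $W_1$. Where $J\ge0$, the parameter $t$ is bounded by \eqref{young}, and then so are $\|Y^-\|$ and $\|Y\|_\Gamma$. Thus $J$ attains a positive maximum on the cone, at a point of $N$. Maximizing the right hand side of \eqref{young} over $t$ gives \eqref{upper}.
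\end{proof}

\begin{lemma}\label{test}
Let $v\in H$, and suppose that $P=\rot\rot v\in L^{q'}$ has compact support in an open set on which $\essinf\Gamma>0$. Then $W=v-\cL^{-1}(Vv)$ satisfies $b(W,Y)=\int P\cdot Y$ for all $Y\in X$, and
\begin{equation}\label{bW}
b(W)=\|\rot v\|_2^2-\int V|v|^2+\int\cL^{-1}(Vv)\cdot Vv .
\end{equation}
Moreover, $N\neq\emptyset$ if $p\le5$.
\end{lemma}

\begin{proof}
By construction $b(W,Y)=\int(\rot v)\cdot(\rot Y)$. This equals $\int P\cdot Y$, as one sees by cutting off and mollifying $Y$, which is in $L^q$ near the support of $P$. Expanding $b(W)$ gives \eqref{bW}. Finally, take $v=\sin(kx_3)v_0$, where $v_0\in\cH\cap C_c^\infty$, $e_3\times v_0\not\equiv0$, and $v_0$ is supported in $B$ (in case (C), in the rotations of $B$). For large $k$, \eqref{bW} is positive and Lemma~\ref{dual} applies.
\end{proof}

\section{Spectrum of the linear operator $\cL$}\label{S:spec}

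In this section (H) is not assumed. For $V$ with $\esssup V<0$ write $b=\fk-\fm$, where $\fk(U)=\|\rot U\|_2^2$ and $\fm(U)=\int|V||U|^2$.

\begin{lemma}\label{criterion}
Let $H_0$ be a closed subspace with $\cG\subset H_0\subset H$. Suppose that every $U\in H_0$ admits $w\in\cG$ with $\fm(U-w)\le\frac12\fk(U)$, and that every $U\in H$ admits $Y\in U+H_0$ with $\fk(Y)\le\frac12\fm(U)$. Then $0\notin\sigma(\cL)$.
\end{lemma}

\begin{proof}
Let $H_1$ be the $\fm$-orthogonal complement of $\cG$ in $H_0$. There $\fm\le\frac12\fk$, so $H_1$ is a Hilbert space under $\fk$. By the Riesz theorem each $U\in H$ splits as $U_1+U_2$, with $U_1\in H_1$ and $U_2$ being $\fk$-orthogonal to $H_1$, hence to $H_0$. Then $U_2$ minimizes $\fk$ on $U_2+H_0$, so $\fk(U_2)\le\frac12\fm(U_2)$. Therefore
$$
b(U,U_1-U_2)=b(U_1)-b(U_2)\ge\tfrac12\big(\fm(U_1)+\fm(U_2)\big).
$$
For $U\in D(\cL)$ this gives $\|U\|_2\le\|U_1\|_2+\|U_2\|_2\le C\|\cL U\|_2$.
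\end{proof}

Let $0<\rho<\frac1{16}$ and $L=\log\frac1{8\rho}$. Define $g(s)=1$ for $s\le2\rho$, $g(s)=L^{-1}\log\frac1{4s}$ for $2\rho\le s\le\frac14$, and $g(s)=0$ for $s\ge\frac14$. Then $\|g(|\cdot|)\|_{H^1(\R^2)}^2\le C/L$.

In case (C) let $D_{jl}$ be the disc of radius $\rho$ about $(j,l)$ in the $(r,x_3)$-plane, for integers $j\ge1$ and $l$, and let $\Omega_\rho\subset\R^3$ be the union of the corresponding rings. In case (P) let $\Sigma$ be the union of the edges $e=[n,n+e_i]$ of the lattice $\Z^3$, let $K=(-\rho,\rho)^3$, and let $\Omega_\rho=\Sigma+K$ be the scaffold.

\begin{lemma}\label{rods}
In both cases there is a closed subspace $H_0$ with $\cG\subset H_0\subset H$ and the following properties, where $C_0$ does not depend on $\rho$.
\begin{itemize}
\item[(a)] Every $U\in H_0$ admits $w\in\cG$ with $\int_{\Omega_\rho}|U-w|^2\le C_0\rho^2\,\fk(U)$ and $\int|U-w|^2\le C_\rho\,\fk(U)$.
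\item[(b)] Every $U\in H$ admits $Y\in U+H_0$ with $\fk(Y)\le C_0L^{-1}\rho^{-2}\int_{\Omega_\rho}|U|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case} (C). For $U=ue_\theta$ we have $\fk(U)=2\pi\iint(|\nabla u|^2+r^{-2}u^2)\,r\,drdx_3$, see \cite[Section 2]{GMS}. Let $a_{jl}$ be the mean of $u$ over $D_{jl}$, and let $H_0$ consist of the fields for which all these means vanish. On the unit square centred at $(j,l)$ the weight $r$ lies between $j/2$ and $2j$. So (a), with $w=0$, follows from Poincar\'e's inequality on the discs and on the squares, and from $u^2\le r^{-2}u^2$ for $r<\frac12$. For (b) take $Y=\sum a_{jl}\,g(|(r-j,x_3-l)|)\,e_\theta$. Then $Y-U\in H_0$ and
$\fk(Y)\le CL^{-1}\sum j\,a_{jl}^2\le CL^{-1}\rho^{-2}\int_{\Omega_\rho}|U|^2$.

\emph{Case} (P). Let $\bar U(x)$ be the mean of $U$ over $x+K$. For $e=[n,n+e_i]$ put $a_e(U)=\int_0^1\bar U(n+te_i)\cdot e_i\,dt$. By Jensen's inequality $a_e(U)^2\le(2\rho)^{-2}\int_{e+K}|U|^2$, so
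\begin{equation}\label{edges}
\sum_ea_e(U)^2\le C\rho^{-2}\int_{\Omega_\rho}|U|^2 .
\end{equation}
Let $H_0$ consist of those $U\in H$ for which $\bar U$ has zero circulation around every unit square of the lattice. This space is closed and contains $\cG$.

For (b) fix $\chi\in C_c^\infty(\frac13,\frac23)$ with integral $1$. Put $Y_e(x)=\chi(x_i-n_i)\,g(\dist(x,n+\R e_i))\,e_i$. These fields have disjoint supports, $a_{e'}(Y_e)=\delta_{ee'}$, and $\fk(Y_e)\le C/L$, since the curl involves no derivative of $\chi$. By \eqref{edges}, $Y=\sum a_e(U)Y_e$ has the required properties.

For (a) let $v=U_s\in H_0\cap H^1$. Then $\bar v\in C^1$, and there is a continuous function $\phi_0$ on $\Sigma$ whose derivative along each edge is the tangential component of $\bar v$. Extend $\phi_0$ to $\R^3$ by
$$
(I_1I_2+I_1I_3+I_2I_3-2I_1I_2I_3)\,\phi_0,
$$
where $I_j$ is piecewise linear interpolation in $x_j$ with nodes $\Z$. This extension reproduces affine functions. Its Lipschitz constant on a lattice cube is at most $C$ times the supremum of the tangential derivative on the edges of that cube.

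Let $h:\R\to\R$ equal $n$ on $[n-\rho,n+\rho]$ for $n\in\Z$ and be linear in between, and let $\pi(x)=(h(x_1),h(x_2),h(x_3))$. The map $\pi$ is $2$-Lipschitz, preserves each closed lattice cube, sends $\Omega_\rho$ into $\Sigma$, and satisfies $\pi(x)+K\subset x+2K$. Define
$$
\phi(x)=\phi_0(\pi(x))+\bar v(\pi(x))\cdot(x-\pi(x)).
$$
In $\Omega_\rho$ we have $\nabla(\phi_0\circ\pi)=D\pi^T\,\bar v\circ\pi$ a.e., and hence $|\nabla\phi-\bar v\circ\pi|\le C\rho\,|\nabla\bar v|\circ\pi$. Now $|\nabla\bar v(\pi(x))|$ and $|v(x)-\bar v(\pi(x))|$ are at most $8$ times the means over $y\in2K$ of $|\nabla v(x+y)|$ and $|v(x)-v(x+y)|$, respectively. By Minkowski's inequality,
$$
\|v-\nabla\phi\|_{L^2(\Omega_\rho)}\le C\rho\|\nabla v\|_2 .
$$
Next let $Q$ be a lattice cube, $Q^*$ the concentric cube of side $3$, and $\xi$ the value of $\bar v$ at a vertex of $Q$. Put $\lambda_Q=\|\nabla v\|_{L^2(Q^*)}$. Then $\sup_Q|\nabla\bar v|$ and $\|v-\xi\|_{L^2(Q)}$ are at most $C_\rho\lambda_Q$. It follows that $\phi_0(x)-\xi\cdot x$, and then
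$$
\phi(x)-\xi\cdot x=\big(\phi_0(\pi(x))-\xi\cdot\pi(x)\big)+\big(\bar v(\pi(x))-\xi\big)\cdot(x-\pi(x)),
$$
have Lipschitz constants at most $C_\rho\lambda_Q$ on $Q$. Summing over $Q$ gives $\|v-\nabla\phi\|_2\le C_\rho\|\nabla v\|_2$. So (a) holds with $w=U_g+\nabla\phi$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T:gap}:}
Choose $\rho$ so small that $L\ge8\Lambda C_0^2$. Put $V_0=-(4\Lambda C_0\rho^2)^{-1}$ on $\Omega_\rho$ and $V_0=-(4\Lambda C_\rho)^{-1}$ elsewhere. For $V=\lambda V_0$ with $1\le\lambda\le\Lambda$, Lemma~\ref{rods} gives $\fm(U-w)\le\frac12\fk(U)$ and $\fk(Y)\le4\Lambda C_0^2L^{-1}\fm(U)\le\frac12\fm(U)$. Now apply Lemma~\ref{criterion}.\qed

\section{Ground states in the subcritical case}\label{S:sub}

We assume (H) and $1<p\le5$; the lemmas of this section are also needed for $p=5$. Let $\cD$ be the space of $u\in L^6$ with $\rot u\in L^2$, required in case (C) to have the form \eqref{azi}. Let $S>0$ be the largest constant such that
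\begin{equation}\label{sob}
S\,\inf\{\|u+w\|_6^2:\ w\in\cD,\ \rot w=0\}\le\|\rot u\|_2^2\qquad\mbox{for all }u\in\cD .
\end{equation}
In case (C) only $w=0$ occurs. For $\gamma>0$ put $c^*(\gamma)=\frac13S^{3/2}\gamma^{-1/2}$.

We first reduce $J$ to $H^+$ in the manner of \cite{BM2}.

\begin{lemma}\label{ps}
There are $\ell\in(0,c]$, $U_n\in X$ and $\tau_n\to0$ such that $J[U_n]\to\ell$ and $|J'[U_n]\Phi|\le\tau_n\|\Phi^+\|$ for all $\Phi\in X$.
\end{lemma}

\begin{proof}
Write $J[U]=\frac12\|U^+\|^2-F(U)$, where $F(U)=\frac12\|U^-\|^2+\frac1q\|U\|_\Gamma^q$. For $u\in H^+$ the functional $F$ is strictly convex and coercive on $Tu+X^-=\{U\in X:U^+=u\}$. So it has a unique minimizer $m(u)$ there.

If $u_n\to u$, then $F(m(u_n))\le F(m(u)+T(u_n-u))\to F(m(u))$. Hence $m(u_n)\wto m(u)$, and both terms of $F$ converge. By uniform convexity $m(u_n)\to m(u)$ in $X$. Put $\Psi=J\circ m$. From
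$$
J[m(u)+Th]-J[m(u)]\le\Psi(u+h)-\Psi(u)\le J[m(u+h)]-J[m(u+h)-Th]
$$
we see that $\Psi\in C^1(H^+)$ with $\Psi'(u)h=J'[m(u)]Th$. As $J'[m(u)]$ vanishes on $X^-$, we get $J'[m(u)]\Phi=\Psi'(u)\Phi^+$ for all $\Phi\in X$.

We have $\Psi(0)=0$ and $\Psi(u)\ge J[Tu]\ge\frac38\|u\|^2-C\|u\|^q$. For $U\in N$, \eqref{young} with $W=U$ and $P=\Gamma|U|^{q-2}U$ gives
$$
\Psi(tU^+)\le\Big(\frac{t^{q'}}{q'}-\frac{t^2}2\Big)\|U\|_\Gamma^q\le J[U]\qquad(t\ge0),
$$
and the middle term is negative for large $t$. Since $N\ne\emptyset$, the mountain pass level $\ell$ of $\Psi$, taken over all paths from $0$ to $\{\Psi<0\}$, lies in $(0,c]$. Take a Palais--Smale sequence $(u_n)$ for $\Psi$ at this level and put $U_n=m(u_n)$.
\end{proof}

Call a bounded sequence $(F_n)$ in $\cH$ \emph{vanishing} if $F_n(\cdot+z_n)\wto0$ for every sequence $(z_n)$ in $Z$. Bounded linear maps on $\cH$ that commute with $Z$ preserve this property.

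If $(F_n)$ is vanishing and bounded in $H^1$, then $\|F_n\|_{L^2(B_1(y_n))}\to0$ for all $y_n\in\R^3$. This follows from Rellich's theorem, except in case (C) when the distance of $y_n$ from the axis tends to infinity. There it holds because $B_1(y_n)$ has more and more disjoint rotated copies. By Lions' lemma \cite[Lemma I.1]{Li1}, $F_n\to0$ in $L^s$ for $2<s<6$. If $(F_n)$ is bounded in $H^2\subset L^\infty$, this extends to $s=6$.

\begin{lemma}\label{vanish}
Put $\kappa=0$ if $p<5$ and $\kappa=S^{-1/2}$ if $p=5$. Let $(u_n)$ be bounded in $H^+$ and vanishing. For every $\eta>0$ there are $W_n\in H\cap L^q$ with
$$
W_n-u_n\in\cG,\qquad\|W_n-u_n\|\le\eta,\qquad\limsup_{n\to\infty}\big(\|W_n\|_q-\kappa\|u_n\|\big)\le\eta .
$$
\end{lemma}

\begin{proof}
Let $\|u_n\|\le M$. If $p<5$, take $W_n=T_{\eta/M}u_n$. If $p=5$, split $u_n=u_n'+u_n''$ according to the spectral intervals $(0,\lambda]$ and $(\lambda,\infty)$ of $A$. Then
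$$
\|u_n''\|_2^2\le CM^2/\lambda,\qquad\|\rot u_n''\|_2^2\le\|u_n\|^2+CM^2/\lambda .
$$
For a sufficiently large fixed $\lambda$, Lemma~\ref{gauge} gives $w_n\in\cG$ with $\|w_n\|\le\eta/2$ and $\|u_n''+w_n\|_6\le\kappa\|u_n\|+\eta$. The sequence $T_{\eta/(2M)}u_n'$ is vanishing and, by Lemma~\ref{tilt}, bounded in $H^2$. So it tends to $0$ in $L^6$. Take $W_n=T_{\eta/(2M)}u_n'+u_n''+w_n$.
\end{proof}

In the following compactness result the coefficient may vary. This is used only for Theorem~\ref{T:crit}(ii).

\begin{lemma}\label{compact}
Let $\Gamma_n$ have the symmetries required of $\Gamma$, with $\Gamma\le\Gamma_n\le\min\{C\Gamma,\gamma\}$ and $\Gamma_n\to\Gamma$ a.e., and let $J_n$ be the corresponding functionals. Suppose that $U_n\in X$ satisfy
$$
J_n[U_n]\to\ell>0,\qquad|J_n'[U_n]\Phi|\le\tau_n\|\Phi^+\|\ \mbox{ for all }\Phi\in X,
$$
where $\tau_n\to0$. If $p=5$, suppose also that $\ell<c^*(\gamma)$. Then $J$ has a critical point $U\ne0$ with $J[U]\le\ell$.
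\end{lemma}

\begin{proof}
We pass to subsequences without comment.

\emph{Step 1: boundedness.} Put $d_n=\int\Gamma_n|U_n|^q$. From $(\frac12-\frac1q)d_n=J_n[U_n]-\frac12J_n'[U_n]U_n$ we get $d_n\le C(1+\|U_n\|)$. Testing with $\widehat U_n$ and using \eqref{hat} gives $\frac12\|U_n\|^2\le(\tau_n+Cd_n^{1/q'})\|U_n\|$. Hence $(U_n)$ is bounded in $X$, and both $d_n$ and $b(U_n)$ tend to $d=\frac{2q}{q-2}\ell$. We may assume that $\|U_n^+\|\to a$, and then $a\ge\sqrt d$.

\emph{Step 2: $(U_n)$ is not vanishing.} Otherwise apply Lemma~\ref{vanish} to $u_n=U_n^+$ and test with $W_n$:
$$
\|u_n\|^2-C\eta\le b(U_n,W_n)\le d_n^{1/q'}\gamma^{1/q}\|W_n\|_q+o(1).
$$
Letting $n\to\infty$ and then $\eta\to0$ gives $\sqrt d\le a\le d^{1/q'}\gamma^{1/q}\kappa$. This is impossible for $p<5$. For $p=5$ it means that $\ell=d/3\ge c^*(\gamma)$, which was excluded. So after translations in $Z$ we have $U_n\wto U\ne0$ in $X$.

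\emph{Step 3: $U_n\to U$ a.e.} In case (C) this is Rellich's theorem. In case (P) we use the truncation device of Boccardo and Murat \cite{BoM}. Write $U_n-U=v_n+\nabla\psi_n$, where $v_n\wto0$ in $H^1$, $\psi_n\wto0$ in $\dot H^1$ and $\psi_n\to0$ a.e. Let $\nu$ be the vague limit of the measures $|v_n|^q\,dx$. Then $\nu=0$ if $q<6$, and $\nu$ is carried by a countable set if $q=6$, by \cite[Lemma I.1]{Li2}.

Let $\Theta(s)=\max\{-1,\min\{s,1\}\}$, $E_n=\{|\psi_n|<1\}$ and $0\le\chi\in C_c^\infty$. The gradients
$$
\Phi_n=\nabla\big(\chi\,\Theta(\psi_n)\big)=\chi1_{E_n}(U_n-U-v_n)+\Theta(\psi_n)\nabla\chi
$$
lie in $X^-$, are bounded in $X$, and tend weakly to $0$. Put $D_n(\xi)=\eps\xi+\Gamma_n|\xi|^{q-2}\xi$. Then $\int D_n(U_n)\cdot\Phi_n=-J_n'[U_n]\Phi_n=0$. Also $\int D_n(U)\cdot\Phi_n\to0$, since $(\Gamma_n/\Gamma)|U|^{q-2}U$ converges strongly in $L^{q'}(\Gamma\,dx)$. The difference $D_n(U_n)-D_n(U)$ is bounded in $L^2+L^{q'}$, and its product with $U_n-U$ is at least $\eps|U_n-U|^2$. Moreover $\Theta(\psi_n)\nabla\chi\to0$ in $L^2\cap L^q$ and $\chi v_n\to0$ in $L^2$. Therefore, with $C$ independent of $\chi$,
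$$
\limsup_{n\to\infty}\int_{E_n}\chi|U_n-U|^2\le C\Big(\int\chi^q\,d\nu\Big)^{1/q}.
$$
Let $f$ be the weak$^*$ limit of $\min\{1,|U_n-U|^2\}$ in $L^\infty$. Since $1_{E_n}\to1$ a.e., we obtain $\int\chi f\le C(\int\chi^qd\nu)^{1/q}$. Letting $\chi$ decrease to an indicator function shows that $f=0$ a.e.\ on every compact $\nu$-null set. As $\nu$ is singular, $f=0$ a.e. Thus $U_n\to U$ locally in measure, and a.e.\ along a subsequence.

\emph{Step 4.} The sequence $(\Gamma_n/\Gamma)|U_n|^{q-2}U_n$ is bounded in $L^{q'}(\Gamma\,dx)$ and converges a.e., hence weakly, to $|U|^{q-2}U$. So $J'[U]=0$. By Fatou's lemma $J[U]=(\frac12-\frac1q)\|U\|_\Gamma^q\le(\frac12-\frac1q)d=\ell$.
\end{proof}

Lemmas~\ref{ps} and~\ref{compact} with $\Gamma_n=\Gamma$ give a critical point $U\in N$ with $J[U]\le c$, and so we have:

\begin{corollary}\label{exist}
A ground state exists if $p<5$, or if $p=5$ and $c<c^*(\|\Gamma\|_\infty)$.
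\end{corollary}

\begin{lemma}\label{decay}
Every critical point $U\in X$ satisfies \eqref{exp} for some $\alpha>0$.
\end{lemma}

\begin{proof}
Put $\mu(R)=\int_{|x|>R}|U|^2+|\rot U|^2$. Let $\zeta$ be smooth and radial, with $\zeta=0$ on $B_R$, $\zeta=1$ outside $B_{R+1}$ and $|\nabla\zeta|\le2$. For $Y=\zeta U$ the equation tested with $\zeta\widehat Y$ gives
$$
b(Y,\widehat Y)=\int\Gamma|U|^{q-2}Y\cdot\widehat Y+\int(\nabla\zeta\times U)\cdot(\rot\widehat Y)-(\rot U)\cdot(\nabla\zeta\times\widehat Y).
$$
By \eqref{hat},
$$
\tfrac12\|Y\|^2\le C\Big(\int_{|x|>R}\Gamma|U|^q\Big)^{\frac{q-2}q}\|Y\|^2+C\big(\mu(R)-\mu(R+1)\big)^{1/2}\|Y\| .
$$
For large $R$ the first term can be absorbed. Then $\mu(R+1)\le C\|Y\|^2\le C'(\mu(R)-\mu(R+1))$, so $\mu$ decays geometrically.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T:sub}:}
Combine Lemma~\ref{lower}, Corollary~\ref{exist} and Lemma~\ref{decay}. The ground state is not a gradient because $\cG\subset H^-$.\qed

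\section{Ground states in the critical case}\label{S:crit}

We assume (H). In both geometries there is a field $u\in\cD$ with
\begin{equation}\label{opt}
\rot\rot u=|u|^4u\ \mbox{ in }\R^3,\qquad\|\rot u\|_2^2=\|u\|_6^6=S^{3/2}.
\end{equation}
In case (P) this is \cite[Theorem 1.2]{MS}. In case (C), $u$ is a multiple of an optimizer of \eqref{sob}; see \cite{BGR} and \cite[Section 2]{GMS}. (Briefly: by \cite{So}, a normalized minimizing sequence has a nonzero weak limit after dilations and translations. Rotation invariance allows the centres to be put on the axis, and the Brezis--Lieb lemma shows that the limit is an optimizer.)

We follow the scheme of Brezis and Nirenberg \cite{BN}, with a flatness condition as in \cite{Es}, but we cut off the source $|u|^4u$ instead of $u$.

\begin{lemma}\label{strict}
Let $p=5$ and $\gamma=\|\Gamma\|_\infty$. Suppose that $\Gamma(x)\to\gamma$ as $x\to x_0$, where $x_0$ is on the axis in case {\rm(C)}. Then $c\le c^*(\gamma)$. Under the hypotheses of Theorem~\ref{T:crit}{\rm(i)}, $c<c^*(\gamma)$.
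\end{lemma}

\begin{proof}
\emph{Step 1: cut-off.} Put $P=|u|^4u\in L^{6/5}$. Then $\nabla\cdot P=0$, and $u-v$ is a gradient for $v=(-\Delta)^{-1}P$. Let $e(R)=\|u\|_{L^6(|x|>R)}$. By Lemma~\ref{bubble}, $e(R)\le CR^{-5/12}$. Summing over dyadic annuli gives
\begin{equation}\label{moments}
\int|x|^2|u|^6<\infty,\qquad\int|x||P|<\infty .
\end{equation}
Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$ is radial and equals $1$ on $B_1$. The function $\nabla\chi_R\cdot P$ has mean zero on the annulus $B_{2R}\setminus\bar B_R$. By Bogovskii's theorem \cite[Theorem III.3.1]{Ga} and scaling, it is the divergence of a field $F_R\in W_0^{1,6/5}$ on this annulus with $\|F_R\|_{6/5}\le Ce(R)^5$. In case (C) the function vanishes and we take $F_R=0$. So $P_R=\chi_RP-F_R$ is divergence free, is supported in $\bar B_{2R}$, equals $P$ in $B_R$, and satisfies
$$
\|P_R-P\|_{6/5}\le Ce(R)^5,\qquad\int|x||P_R-P|\to0\quad(R\to\infty).
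$$
Being divergence free with compact support, $P_R$ has integral zero, and hence so has $P$. For any $f$ with integral zero, the bound $|\hat f(\xi)|\le C|\xi|\int|x||f|$ for $|\xi|\le1$ and Sobolev's inequality give $\|(-\Delta)^{-1}f\|_2\le C(\int|x||f|+\|f\|_{6/5})$. Thus $v_R=(-\Delta)^{-1}P_R$ belongs to $H$, and
\begin{equation}\label{L2}
v_R\to v\ne0\quad\mbox{in }L^2 .
\end{equation}
Since $P_R-P$ annihilates gradients in $L^6$,
\begin{equation}\label{curlR}
\|\rot v_R\|_2^2\ge\|\rot v\|_2^2+2\int u\cdot(P_R-P)\ge S^{3/2}-CR^{-5/2}.
\end{equation}

\emph{Step 2: concentration.} Fix $r_0$ with $\Gamma\ge\gamma/2$ on $B_{3r_0}(x_0)$. For small $\delta>0$ put $R=r_0/\delta$ and $h_\delta(x)=\delta^{-3/2}v_R((x-x_0)/\delta)$. Apply Lemma~\ref{test} to the field $\delta h_\delta$, and let $W_\delta$ and $d_\delta$ be the resulting data in Lemma~\ref{dual}. Then
\begin{align*}
d_\delta&=\int\Gamma(x_0+\delta y)^{-1/5}|P_R(y)|^{6/5}\,dy,\qquad b(W_\delta)=\|\rot v_R\|_2^2+\delta^2\beta_\delta,\\
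\beta_\delta&=-\int V|h_\delta|^2+\int\cL^{-1}(Vh_\delta)\cdot Vh_\delta .
\end{align*}
The numbers $\beta_\delta$ are bounded and $d_\delta\to\gamma^{-1/5}S^{3/2}$. So \eqref{curlR} and the bound $c\le\frac13d_\delta^{5/2}b(W_\delta)^{-3/2}$ from \eqref{upper} prove the first claim.

Now assume the hypotheses of Theorem~\ref{T:crit}(i). The region $|y|>R$ contributes $O(\delta^{5/2})$ to $d_\delta$. By \eqref{flat}, \eqref{moments} and dominated convergence,
$$
d_\delta\le\gamma^{-1/5}S^{3/2}+o(\delta^2).
$$
In view of \eqref{curlR} it remains to prove that $\liminf_{\delta\to0}\beta_\delta>0$.

\emph{Step 3: the gain.} By \eqref{L2}, $\|h_\delta\|_2\to\|v\|_2>0$, $h_\delta\wto0$, and $h_\delta\to0$ in $L^2$ outside every neighbourhood of $x_0$. In case (C), $\cL^{-1}(Vh_\delta)\wto0$ in $H^1$. So the second term of $\beta_\delta$ tends to $0$, while the first stays above a positive constant.

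In case (P) split $h_\delta=h^0_\delta+h^1_\delta$, with $h_\delta^0\in\cG$ and $h_\delta^1$ orthogonal to $\cG$ for $(\cdot,\cdot)_\eps$. As $A^{-1}h^0_\delta=-h^0_\delta$,
$$
\beta_\delta=(h_\delta,h_\delta)_\eps+(A^{-1}h_\delta,h_\delta)_\eps=(h^1_\delta,h^1_\delta)_\eps+(A^{-1}h_\delta^1,h_\delta)_\eps .
$$
We have $A^{-1}h^1_\delta\wto0$ in $H$ and $\nabla\cdot(\eps A^{-1}h_\delta^1)=0$. So the last term tends to $0$ by Lemma~\ref{tilt}(a). Finally $\|h^1_\delta\|_2\ge\|h_\delta\|_2$, because $h_\delta$ is divergence free and $h^1_\delta-h_\delta\in\cG$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T:crit}:}
(i) This follows from Lemma~\ref{strict}, Corollary~\ref{exist} and Lemmas~\ref{lower} and~\ref{decay}.

(ii) We consider coefficients that are bounded below by positive constants, so that $X$ does not depend on them, and write $c(\Gamma)$, $N_\Gamma$, $J_\Gamma$. By homogeneity $c(t\Gamma)=t^{-1/2}c(\Gamma)$. Let $\Gamma\le\tilde\Gamma$ and $U\in N_\Gamma$. Lemma~\ref{dual} for $\tilde\Gamma$, with $W=U$ and $P=\Gamma|U|^4U$, gives
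\begin{equation}\label{mono}
c(\tilde\Gamma)\le J_\Gamma[U],\quad\mbox{with strict inequality if }\Gamma<\tilde\Gamma\mbox{ a.e.}
\end{equation}
In particular $c(\tilde\Gamma)\le c(\Gamma)$.

Choose $0<\gamma_1<\gamma_2<\dots$ with limit $1$ and with $\gamma_1$ so small that $c(\gamma_1)>c^*(1)$. Put $\zeta_r(x)=\max\{0,1-\dist(x,Z)/r\}$. We define
$$
\Gamma_1=\gamma_1,\qquad\Gamma_{k+1}=\Gamma_k+(\gamma_{k+1}-\gamma_k)\zeta_{r_k},
$$
where $0<r_k<1/k$ is chosen such that $c(\Gamma_{k+1})>c^*(1)$.

Such a choice is possible if $c(\Gamma_k)>c^*(1)$. Otherwise, along a sequence $r\to0$ the coefficients $\Gamma_k+(\gamma_{k+1}-\gamma_k)\zeta_r\le\gamma_{k+1}$ have levels in $[c(1),c^*(1)]$. Since $c^*(1)<c^*(\gamma_{k+1})$, they have ground states by Corollary~\ref{exist}. Lemma~\ref{compact} then yields a nontrivial solution for $\Gamma_k$ with energy at most $c^*(1)$, a contradiction.

The $\Gamma_k$ converge uniformly to a continuous $\Gamma_\infty$ that equals $1$ on $Z$ and is less than $1$ elsewhere. By monotonicity and homogeneity of the level, $c(\Gamma_\infty)\ge c^*(1)$. Put $\Gamma=\Gamma_\infty^2$. For every $U\in N_\Gamma$, \eqref{mono} and Lemma~\ref{strict} give
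$$
J_\Gamma[U]>c(\Gamma_\infty)\ge c^*(1)\ge c(\Gamma).
$$

(iii) Take $v\in\cH\cap C_c^\infty$ with $\rot v\not\equiv0$, and apply Lemma~\ref{test} to $\delta^{-1/2}v(\cdot/\delta)$. As $\delta\to0$ we have $b(W)\to\|\rot v\|_2^2$ and $d\le C\delta^{3-5q'/2}\to0$, since $q'<6/5$. Moreover $\rot\rot W\in L^2$. So $W_1=W_s+\varrho_\tau*W_g$ lies in $H^2\subset L^q$, and $b(W_1)>0$ for small $\tau$. By \eqref{upper}, $c\le0$. On the other hand, $J=(\frac12-\frac1q)\|\cdot\|^q_\Gamma>0$ on $N$.\qed

\section*{Appendix}

The first lemma says that for fields with small $L^2$-norm the gradient correction in \eqref{sob} can be taken small in $L^2$, at an arbitrarily small cost.

\begin{lemma}\label{gauge}
For all $M,\eta>0$ there is $\sigma>0$ with the following property. If $Y\in H$, $\|\rot Y\|_2\le M$ and $\|Y\|_2\le\sigma$, then there is $w\in\cG$ with
$$
\|w\|_2\le\eta,\qquad\|Y+w\|_6\le S^{-1/2}\|\rot Y\|_2+\eta .
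$$
\end{lemma}

\begin{proof}
In case (C) take $w=0$. In case (P) let $v=Y_s$; constants may depend on $M$. The infimum in \eqref{sob} is attained by reflexivity. So there is $\phi\in W^{1,6}_{loc}$ with $\|v+\nabla\phi\|_6\le S^{-1/2}\|\rot Y\|_2$, and $\|v\|_6+\|\nabla\phi\|_6\le C$.

Let $E_\lambda$ be the set where the Hardy--Littlewood maximal function of $|\nabla\phi|$ exceeds $\lambda$. Lipschitz truncation (\cite{AF}, \cite[Section 6.6.3]{EG}) provides $\phi_\lambda$ with $|\nabla\phi_\lambda|\le C\lambda$ everywhere, such that $\nabla\phi_\lambda=\nabla\phi$ and $|\nabla\phi|\le\lambda$ a.e.\ outside $E_\lambda$. By the maximal inequality $\int_0^\infty\lambda^5|E_\lambda|\,d\lambda\le C$. Hence for each $k\ge2$ there is $\lambda\in[k,k^2]$ with $\lambda^6|E_\lambda|\le C/\log k$.

The gradient $w'=\nabla(\phi-\phi_\lambda)$ vanishes a.e.\ outside $E_\lambda$ and $\|w'\|_6\le C$. So $\|w'\|_2\le|E_\lambda|^{1/3}\|w'\|_6\le Ck^{-2}$. Outside $E_\lambda$ we have $w'=0$, and $|\nabla\phi|\le|v|/k$ wherever $|v|>k^3$. Therefore, a.e.\ in $\R^3$,
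$$
|v+w'|\le|v+\nabla\phi|+C\lambda1_{E_\lambda}+|v|/k+|v|1_{\{|v|\le k^3\}},
$$
and so
$$
\|v+w'\|_6\le S^{-1/2}\|\rot Y\|_2+C(\log k)^{-1/6}+C/k+k^2\sigma^{1/3}.
$$
Choose first $k$ large and then $\sigma$ small, and put $w=w'-Y_g$.
\end{proof}

\begin{lemma}\label{bubble}
Let $u\in L^6(\R^3;\R^3)$ with $\rot u\in L^2$ solve $\rot\rot u=|u|^4u$. Then for every $\theta<\frac12$ there is $C$ such that $\|u\|_{L^6(|x|>R)}\le CR^{-\theta}$ for $R\ge1$.
\end{lemma}

\begin{proof}
Put $P=|u|^4u$ and $v=(4\pi|x|)^{-1}*P\in\dot H^1$. Both fields are divergence free. The $L^2$-field $\rot(u-v)$ has zero curl and divergence, so it vanishes. Thus $u=v+\nabla\phi$, where $\nabla\phi\in L^6$ and $\phi$ is continuous. Since $\nabla C_c^\infty$ is dense among gradients in $L^6$,
\begin{equation}\label{divP}
\int P\cdot\nabla\zeta=0\qquad\mbox{whenever }\zeta\in W^{1,6}_{loc},\ \nabla\zeta\in L^6 .
\end{equation}
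For $j\ge0$ let $e_j$ and $f_j$ be the $L^6$-norms of $u$ and $v$ on $\{|x|>2^j\}$, and let $\omega_j$ be the oscillation of $\phi$ on $B_{2^j}$.

First take $\zeta=(\phi-\sup_{B_{2^j}}\phi)_+$ in \eqref{divP}. On $\Omega=\{\zeta>0\}\subset\{|x|>2^j\}$ we get $\int_\Omega|u|^6=\int_\Omega P\cdot v$. Hence $\|u\|_{L^6(\Omega)}\le f_j$ and $\|\nabla\zeta\|_6\le2f_j$. By Morrey's inequality $\zeta\le C2^{j/2}f_j$ on $B_{2^{j+1}}$. The same argument applies to $-\phi$, so
$$
\omega_{j+1}\le\omega_j+C2^{j/2}f_j .
$$
Next take $\zeta=\chi^6(\phi-\phi(0))$, where $0\le\chi\le1$, $\chi=0$ on $B_{2^j}$, $\chi=1$ outside $B_{2^{j+1}}$ and $|\nabla\chi|\le C2^{-j}$. This gives $\|\chi u\|_6^6\le\|\chi u\|_6^5\,(f_j+C2^{-j/2}\omega_{j+1})$. Therefore
\begin{equation}\label{ef}
e_{j+1}\le C2^{-j/2}\Big(1+\sum_{i=0}^j2^{i/2}f_i\Big).
\end{equation}
To estimate $f_i$ for $i\ge1$, split $P$ at $|x|=2^{i-1}$. By the Hardy--Littlewood--Sobolev inequality the outer part contributes at most $Ce_{i-1}^5$. On $\{|x|>2^i\}$ the potential of the inner part is at most $C|x|^{-1}\|P\|_{L^1(B_{2^{i-1}})}$, and the $L^1$-norm of $P$ on $\{2^k<|x|<2^{k+1}\}$ is at most $C2^{k/2}e_k^5$. So for all $i\ge0$
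$$
f_i\le C2^{-i/2}\Big(1+\sum_{0\le k<i}2^{k/2}e_k^5\Big).
$$
Inserting this into \eqref{ef}, we find that $y_j=2^{\theta j}e_j$ satisfies
$$
y_{j+1}\le C+C\sum_{0\le k<j}(j-k)\,2^{-(\frac12-\theta)(j-k)}\,e_k^4\,y_k .
$$
The kernel is summable and $e_k\to0$. Hence $y_{j+1}\le C'+\frac12\max_{k\le j}y_k$, and $(y_j)$ is bounded.
\end{proof}

\end{document}
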